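# Strong Secrecy Without a Key Against a Stronger One-Pass Eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wiretap channel is considered in which the eavesdropper is a chain of cooperating receivers. Each receiver observes a short piece of the channel output and forwards $nS$ bits to the next one. Equivalently, the eavesdropper reads its output once and has $nS$ bits of memory. It knows the code, has unlimited computing power, and may have a better channel than the legitimate receiver. There is no key, feedback or public discussion. We show that a rate equal to the legitimate mutual information minus the information bottleneck function $\Gamma(S)$ is achievable with strong secrecy whenever $S$ or $\Gamma(2S)$ is below that mutual information. The proof rests on a resolvability lemma showing that knowledge of the code does not help a one-pass observer remove noise from its memory. An outer bound then gives the secrecy-capacity of Gaussian and binary symmetric wiretap channels for all $S$ outside one explicit interval. It also gives the secrecy-capacity, at small $S$, of every channel with a full-rank main matrix and a positive eavesdropper matrix. Secrecy can persist even when the eavesdropper has the better channel and can store arbitrarily many times the number of bits that the legitimate receiver decodes.

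## I. Introduction

Rate-limited cooperation between receivers changes what can be kept secret. Goldfeld, Kramer, Permuter and Cuff [1] studied a broadcast channel in which a trusted receiver helps an untrusted one over a one-sided link, and found the strong secrecy-capacity regions of the semi-deterministic and physically degraded cases. As in the work of Wyner [2] and of Csiszár and Körner [3], secrecy there requires a channel advantage. If the eavesdropper's channel is less noisy than the legitimate one, no positive rate is secret.

We ask whether a limit on cooperation can take the place of that advantage. We put the one-sided links on the adversary's side, as in models of constrained collusion [4], and let the eavesdropper be a chain of receivers that observe successive pieces of the transmission. This also models a single device that cannot record everything it hears.

Known ways of defeating a stronger eavesdropper use public discussion [5], computational assumptions [6], or a temporary key [7]. The bounded-storage model [8], [9] and its streaming versions [10], [11] limit memory instead, usually over noiseless channels. Their counting argument charges the eavesdropper one bit of knowledge per stored bit. Over a main channel of capacity $C_Y$, it gives the rate $C_Y-S$.

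Counting ignores the memory that is wasted on noise. If the channel input is i.i.d., then $nS$ stored bits carry only $n\Gamma(S)$ bits about it, where $\Gamma$ is the function of Witsenhausen and Wyner [12]. Watanabe and Oohama [13] used this for privacy amplification when the legitimate parties already share an i.i.d. source. On a wiretap channel, however, the input must come from a public code. A stronger eavesdropper receives enough information to decode it, and might use the code to clean its memory as the symbols arrive.

We prove that it cannot do so, over a wide range of parameters. For the Gaussian channel with signal-to-noise ratios (SNRs) $\gamma_Y$ and $\gamma_Z$, the resulting secrecy-capacity is
$$\left[\frac12\log\frac{(1+\gamma_Y)(1+\gamma_Z2^{-2S})}{1+\gamma_Z}\right]^+ .$$
This holds for every $S$ if $\gamma_Z\le\gamma_Y$. If $\gamma_Z>\gamma_Y$, it holds for every $S$ outside an interval contained in $[S^\star/2,S^\star)$, where $S^\star$ is the memory at which the formula reaches zero. We do not determine the capacity inside that interval. To the best of our knowledge, these are the first exact keyless secrecy-capacities against a noisy, memory-limited eavesdropper that has the better channel.

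As in [1], secrecy is derived from a resolvability lemma. Our codewords have the form of the Nisan–Zuckerman generator [14], whose usual analysis needs more entropy than the observer has memory. To go further, we certify the amount of noise in the observer's memory by tests that involve only two of its states. The underlying decomposition is a pointwise form of the information cost of Braverman, Garg and Woodruff [15]. Noise has been used against space-bounded algorithms before, in pseudorandomness [16] and in learning from fresh random examples [17], [18]. A capacity theorem additionally needs the exact constant, and it can afford only $o(n)$ bits of fresh seeds.

Section II sets notation and Section III states the resolvability lemma. Section IV defines the problem and gives the bounds and capacity results. Section V treats the binary symmetric and Gaussian channels. Section VI contains the proofs and Section VII concludes.

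## II. Notations and Preliminary Definitions

### A. Notations

Logarithms are to base 2, $[k]=\{1,\dots,k\}$, and $\|\cdot\|$ is total variation. Quantities such as $2^{nR}$ are treated as integers. For discrete random variables, $P(A|B)$ is the conditional probability mass function (PMF) evaluated at the random point $(A,B)$, and $\imath(A;B)=\log\frac{P(B|A)}{P(B)}$.

Throughout, $\delta=n^{-2}$. An event holds *with high probability* (w.h.p.) if it fails with probability $O(\delta)$, where the constant does not depend on the observer or eavesdropper.

For any conditional PMF $q$, each of the following fails with probability at most $\delta$:
$$P(A|B)\ge\delta\,q(A|B),\tag{1}$$
$$P(A|B,B')\le\delta^{-1}|\mathcal B'|\,P(A|B).\tag{2}$$
The first is Markov's inequality for $q/P$. The second follows from $P(B'|B)\ge\delta/|\mathcal B'|$, which is a case of the first.

An output $Y$ is *less noisy* than $V$ if $I(U;Y)\ge I(U;V)$ whenever $U-X-(Y,V)$ is a Markov chain. This is equivalent to concavity of $I(X;Y)-I(X;V)$ in the input PMF [19].

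### B. The Bottleneck Function

For a pair $(U,Z)$, define
$$\Gamma(s)=\sup_{V:\ I(V;Z)\le s}I(U;V),\qquad F(\lambda)=\sup_V\big[I(U;V)-\lambda I(V;Z)\big],$$
where $U-Z-V$ is a Markov chain. The function $\Gamma$ is concave and nondecreasing, and $\Gamma(s)\le\min\{s,I(U;Z)\}$. Hence
$$\Gamma(s)=\min_{0\le\lambda\le1}\big[F(\lambda)+\lambda s\big].\tag{3}$$
For finite alphabets, the support lemma allows $|\mathcal V|\le|\mathcal Z|+1$ in both definitions. Thus $F$, and by (3) also $\Gamma$, is continuous in the law of $(U,Z)$. When $U=X$ has PMF $P$, we write $\Gamma_P$.

## III. A Channel Resolvability Lemma for One-Pass Observers

Fix a PMF $P_U$ of full support and a channel $W=W_{Z|U}$, both on finite alphabets. A *one-pass observer* of width $w$ starts in a fixed state in $[w]$. At time $i$ it replaces its state by a function of that state, $Z_i$ and $i$. Its final state is denoted by $T$.

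**Codebook.** Let $n=r\ell$, $N=2^{nR}$ and $D=n^6$. For each $j\in[r]$, $g\in[D]$ and $l\in[N]$, draw $\mathbf u_j(g,l)\sim P_U^\ell$ independently.

**Induced PMFs.** Let the index $L\in[N]$ and the seeds $G=(G_1,\dots,G_r)\in[D]^r$ be uniform and independent. The channel input is
$$\mathbf U=\big(\mathbf u_1(G_1,L),\dots,\mathbf u_r(G_r,L)\big).$$
For a fixed codebook, $\mathbb P$ denotes the induced law. The *ideal* law, in which $\mathbf U\sim P_U^n$, is denoted by $\mathbb Q$.

**Lemma 1 (One-Pass Resolvability).** Let $S,\epsilon>0$ and $R>\min\{S,\Gamma(2S)\}$. There is an $r$ such that, with probability tending to one over the codebook, every one-pass observer of width at most $2^{nS}$ satisfies $\|\mathbb P_T-\mathbb Q_T\|=O(\delta)$ and
$$\mathbb P(L|T,G)\le2^{-n(R-\Gamma(S)-\epsilon)}\quad\text{w.h.p.}\tag{4}$$

The observer may depend on the codebook. Both $I(U;Z)>R$ and $S>R$ are allowed, so the channel output may determine the codeword and the memory may be large enough to hold it. The lemma is proved in Section VI-B.

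## IV. Wiretap Channels with a One-Pass Eavesdropper

### A. Problem Definition

The memoryless channel $W_{Y,Z|X}$ has finite alphabets, except in Section V-B. We write $C_Y=\max I(X;Y)$.

**Definition 1 (Code).** An $(n,R_s)$ code has a uniform message $M\in[2^{nR_s}]$, a stochastic encoder from $M$ to $X^n$, and a decoder from $Y^n$ to $\hat M$. The encoder and decoder share no randomness.

**Definition 2 (Eavesdropper).** Cut $Z^n$ into consecutive pieces of length $\lceil\sqrt n\rceil$, the last possibly shorter. Receiver $t$ observes piece $t$ and the message $J_{t-1}$ of its predecessor, and produces $J_t\in[2^{nS}]$. The last message is $J$. The maps are arbitrary and may depend on the code. They may also depend on shared randomness $\omega$ that is independent of the transmission.

For finite $\mathcal Z$, a piece occupies $o(n)$ bits. Such a chain is therefore the same as a one-pass observer with $nS+o(n)$ bits of memory.

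**Definition 3 (Secrecy-Capacity).** A rate $R_s$ is achievable if there are $(n,R_s)$ codes with $\Pr(\hat M\ne M)\to0$ and $\sup I(M;J|\omega)\to0$, where the supremum is over all eavesdroppers. The supremum of the achievable rates is $C(S)$.

Since the leakage is conditioned on $\omega$, it suffices to secure a code against deterministic eavesdroppers.

### B. Strong Secrecy-Capacity Bounds and Results

**Theorem 1 (Inner Bound).** Let $S>0$, let $U$ be finite with $U-X-(Y,Z)$, and let $\Gamma$ be the bottleneck function of $(U,Z)$. If
$$\min\{S,\Gamma(2S)\}<I(U;Y),\tag{5}$$
then $C(S)\ge I(U;Y)-\Gamma(S)$.

The encoder sends a codeword from Section III and then reveals the seeds in $o(n)$ further channel uses. The message is a hash of the codeword index. The proof is in Section VI-C.

For the converse, let $\tilde\Gamma_P(S)$ be the supremum of $I(X;V)$ over test channels $P_{V|Z}$ with finite output such that $I(V;Z)\le S$ under the input PMF $P$, and $Y$ is less noisy than $V$.

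**Theorem 2 (Outer Bound).** For $S>0$,
$$C(S)\le\sup_P\big[I(X;Y)-\tilde\Gamma_P(S)\big].$$

**Theorem 3 (Secrecy-Capacity).** We have
$$C(S)=\max_P\big[I(X;Y)-\Gamma_P(S)\big]\tag{6}$$
in each of the following cases.

1. The rows of $W_{Y|X}$ are linearly independent, the entries of $W_{Z|X}$ are at least $\kappa>0$, and
$$0<S<\min\Big\{\frac{C_Y}2,\ \frac{\sigma^2\kappa^3}{2|\mathcal X|}\Big\},$$
where $\sigma$ is the smallest singular value of $W_{Y|X}$.
2. $Y$ is less noisy than $Z$, $\max_P[I(X;Y)-I(X;Z)]>0$, and $S>0$ is arbitrary.

Case 1 assumes no ordering between the two channels. Theorems 2 and 3 are proved in Sections VI-D and VI-E.

**Remark 1 (One Pass is Essential).** Suppose that $Y$ is a degraded version of $Z$. An eavesdropper that sees all of $Z^n$ before choosing its $nS$ bits can run the legitimate decoder and store message bits. The secrecy-capacity is then zero for every $S>0$. For the same reason, secrecy on such a channel requires a legitimate decoder that does not fit in the eavesdropper's memory.

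## V. Effect of Limited Memory on the Secrecy-Capacity

### A. Binary Symmetric Channels

Let $Y$ and $Z$ be outputs of binary symmetric channels with crossover probabilities $q,p<\frac12$. Let $h$ be the binary entropy function, with inverse taking values in $[0,\frac12]$, and let $a*b=a(1-b)+b(1-a)$.

**Corollary 4 (Binary Symmetric Secrecy-Capacity).** For $S>0$,
$$C(S)\le\Big[h\big(p*h^{-1}([1-S]^+)\big)-h(q)\Big]^+.$$
Equality holds for all $S$ if $p>q$. If $p\le q$, it holds for all $S$ outside $[\max\{C_Y,S^\star/2\},S^\star)$, where $S^\star=1-h\big(\frac{q-p}{1-2p}\big)$.

*Proof.* For uniform $U=X$, Mrs. Gerber's lemma [20] gives $\Gamma(s)=1-h(p*h^{-1}([1-s]^+))$. Condition (5) therefore always holds if $p>q$. If $p\le q$, it reads $S<\max\{C_Y,S^\star/2\}$, and the claimed upper bound is zero for $S\ge S^\star$.

For the upper bound, let $V=Z\oplus\mathrm{Ber}(a)$, where $a\le\frac12$ is the smallest number with $1-h(a)\le S$ and $p*a\ge q$. For every input PMF, $I(V;Z)\le S$ and $I(X;Y)-I(X;V)\le h(p*a)-h(q)$. Also, $V$ is degraded with respect to $Y$. Apply Theorem 2. ∎

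For example, let $q=0.4$ and $p=0.3$. Then $C_Y\approx0.029$, the eavesdropper's channel has capacity about $0.119$, and $S^\star\approx0.189$. At $S=0.09$, which is about three times $C_Y$, we get $C(S)\approx0.015$. The Csiszár–Körner formula and the counting argument both give zero.

### B. Gaussian Channels

Let $Y=X+N_Y$ and $Z=X+N_Z$, with Gaussian noises of variances $\mathrm N_Y$ and $\mathrm N_Z$. Every transmitted sequence must satisfy $\sum_ix_i^2\le n\mathrm P$. Set $\gamma_Y=\mathrm P/\mathrm N_Y$, $\gamma_Z=\mathrm P/\mathrm N_Z$, $C_Y=\frac12\log(1+\gamma_Y)$ and
$$\Gamma_{\mathsf G}(s)=\frac12\log\frac{1+\gamma_Z}{1+\gamma_Z2^{-2s}}.$$

**Theorem 5 (Gaussian Secrecy-Capacity).** For $S>0$, we have $C(S)\le[C_Y-\Gamma_{\mathsf G}(S)]^+$. Equality holds for all $S$ if $\gamma_Z\le\gamma_Y$. If $\gamma_Z>\gamma_Y$, it holds for all $S$ outside $[\max\{C_Y,S^\star/2\},S^\star)$, where
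$$S^\star=\frac12\log\frac{\gamma_Z(1+\gamma_Y)}{\gamma_Z-\gamma_Y}.$$

The proof is in Section VI-F. In the excluded interval, the upper bound is at most $C_Y-\Gamma_{\mathsf G}(C_Y)=\frac12\log\frac{1+\gamma_Y+\gamma_Z}{1+\gamma_Z}$, which is less than half a bit.

If $\gamma_Z=2\gamma_Y$, then $S^\star>\frac12$ at every SNR. Secrecy thus survives a quarter of a bit of memory per channel use, however small $C_Y$ is. The ratio of the tolerated memory to $C_Y$ is unbounded as $\gamma_Y\to0$.

## VI. Proofs

### A. Two Auxiliary Lemmas

The first lemma is an exponential strong converse for the bottleneck function. Results of this kind are known [21]. Appendix A gives a proof by the change-of-measure method of [22].

**Lemma 2.** Fix a law $P_{U,Z}$ on finite alphabets, $\lambda\in[0,1]$ and $\gamma>0$. There is a $c>0$ with the following property. If $(U^\ell,Z^\ell)$ is i.i.d., $\mathsf T$ is discrete and $U^\ell-Z^\ell-\mathsf T$ is a Markov chain, then
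$$\Pr\big[\imath(U^\ell;\mathsf T)>\lambda\,\imath(Z^\ell;\mathsf T)+\ell(F(\lambda)+\gamma)\big]\le2^{-c\ell}.$$

The second is the standard fact that a random table is a strong extractor. It is proved in Appendix B.

**Lemma 3.** Let $N=2^{O(n)}$, and let $P$ be a PMF on a finite set $\mathcal A$. Draw the entries of $e:[D]\times[N]\to\mathcal A$ independently from $P$. With probability tending to one, the following holds for all discrete $(L,B)$ with $L\in[N]$. If $G'$ is uniform on $[D]$ and independent of $(L,B)$, then
$$\big\|P_{e(G',L),G',B}-P\times P_{G'}\times P_B\big\|\le\delta+\Pr\big[P(L|B)>n^{-6}|\mathcal A|^{-1}\big].$$

### B. Proof of Lemma 1

Let $\lambda_1$ and $\lambda_2$ attain the minimum in (3) at $s=S$ and $s=2S$, respectively. The law of the observer's states given $\mathbf U$ is the same under $\mathbb P$ and $\mathbb Q$, and we denote it by $P(\cdot|\mathbf U)$. Since $P_U$ has full support, all ratios below are defined almost surely.

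**The case $R>\Gamma(2S)$.** Choose $\gamma>0$ and $r$ so that
$$2\gamma\le\epsilon,\qquad4\gamma\le R-\Gamma(2S),\qquad2\log|\mathcal U|+\log|\mathcal Z|\le r\gamma.$$
Fix a codebook whose $r$ tables $\mathbf u_j$ all satisfy Lemma 3, and fix an observer. Let $\mathbf U_j$ and $\mathbf Z_j$ be the $j$th input and output segments. Let $T_j$ be the state after segment $j$, so that $T_0$ is constant and $T_r=T$. Put
$$\Theta_{j,k}=(T_{j-1},\mathbf U_j,\mathbf Z_j,T_k),\qquad1\le j\le k\le r.$$
We prove the following statement by induction on $k$:
$$\|\mathbb P_{\Theta_{j,k}}-\mathbb Q_{\Theta_{j,k}}\|=O(\delta)\quad\text{for all }j\in[k].\tag{$\mathsf A_k$}$$
Assume $\mathsf A_1,\dots,\mathsf A_k$, where $k\ge0$. Constants may grow at each stage, but there are only $r$ stages.

*Step 1: Local tests.* For $j\in[k]$, define
$$\xi_j=\log\frac{\mathbb Q(T_k|T_{j-1},\mathbf U_j)}{\mathbb Q(T_k|T_{j-1})},\qquad\zeta_j=\log\frac{\mathbb Q(T_k|T_{j-1},\mathbf Z_j)}{\mathbb Q(T_k|T_{j-1})}.$$
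Let $\mathsf T=(T_{j-1},T_k)$. Under $\mathbb Q$, the pair $(\mathbf U_j,\mathbf Z_j)$ is i.i.d. and independent of $T_{j-1}$, and $\mathbf U_j-\mathbf Z_j-\mathsf T$ is a Markov chain. Hence $\xi_j=\imath(\mathbf U_j;\mathsf T)$ and $\zeta_j=\imath(\mathbf Z_j;\mathsf T)$ under $\mathbb Q$. By Lemma 2, for $\lambda\in\{\lambda_1,\lambda_2\}$,
$$\xi_j\le\lambda\zeta_j+\ell(F(\lambda)+\gamma)\tag{7}$$
w.h.p. under $\mathbb Q$. This event depends only on $\Theta_{j,k}$. By $\mathsf A_k$, it therefore also holds w.h.p. under $\mathbb P$.

Under $\mathbb Q$ the states form a Markov chain, and $\mathbb Q(T_k|T_{j-1},\mathbf Z_j)=\mathbb Q(T_k|T_j)$. Thus, for $0\le i<k$, the $\zeta_j$ telescope:
$$\sum_{j=i+1}^k\zeta_j=-\log\mathbb Q(T_k|T_i).\tag{8}$$

*Step 2: A bound that holds for every input sequence.* Bayes' rule gives
$$2^{\zeta_j-\xi_j}=\frac{\mathbb Q(\mathbf Z_j|T_{j-1},\mathbf U_j,T_k)}{W^\ell(\mathbf Z_j|\mathbf U_j)}.$$
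Let $\Phi=P(T_k|T_i,\mathbf U)\prod_{j=i+1}^k2^{\zeta_j-\xi_j}$, and condition on $\mathbf U=\mathbf u$ and $T_i=t_i$. The outputs $\mathbf z=(\mathbf z_{i+1},\dots,\mathbf z_k)$ then have law $\prod_jW^\ell(\mathbf z_j|\mathbf u_j)$, and they determine the later states $t_j(\mathbf z)$. We group the outputs by the final state $t$, and then drop the restriction $t_k(\mathbf z)=t$. This gives
$$\mathbb E[\Phi|\mathbf u,t_i]\le\sum_tP(t|t_i,\mathbf u)\sum_{\mathbf z}\prod_{j=i+1}^k\mathbb Q\big(\mathbf z_j\,\big|\,t_{j-1}(\mathbf z),\mathbf u_j,t\big)\le1,$$
where undefined conditional PMFs are set to zero. For the last inequality, sum over $\mathbf z_k,\mathbf z_{k-1},\dots$ in that order, noting that $t_{j-1}(\mathbf z)$ depends only on segments before $j$.

By Markov's inequality, $\Phi\le1/\delta$ w.h.p. under $\mathbb P$. Together with (8) and (7), this shows that w.h.p.
$$\begin{aligned}\log\frac{P(T_k|T_i,\mathbf U)}{\mathbb Q(T_k|T_i)}&\le\sum_{j=i+1}^k\xi_j+\log\frac1\delta\\&\le(k-i)\ell(F(\lambda)+\gamma)+\lambda\log\frac1{\mathbb Q(T_k|T_i)}+\log\frac1\delta.\end{aligned}\tag{9}$$

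*Step 3: What two states reveal.* Let $0\le i\le k$. Add (9) for the time intervals $(0,i)$ and $(i,k)$, which use $\mathsf A_i$ and $\mathsf A_k$, respectively. An empty interval contributes nothing. Since $F\ge0$, w.h.p.
$$\log\frac{P(T_i,T_k|\mathbf U)}{\mathbb Q(T_i,T_k)}\le n(F(\lambda)+\gamma)+\lambda\log\frac1{\mathbb Q(T_i,T_k)}+2\log\frac1\delta.\tag{10}$$

By (1), $\mathbb Q(T_i,T_k)\ge\delta2^{-2nS}$ w.h.p. under $\mathbb Q$. By $\mathsf A_k$, the same holds under $\mathbb P$. For $i=0$, the bound improves to $\delta2^{-nS}$.

Write $G^k=(G_1,\dots,G_k)$. The first $k$ input segments are functions of $(L,G^k)$. Bayes' rule and (1) give, w.h.p.,
$$\mathbb P(L|T_i,T_k,G^k)=\frac{P(T_i,T_k|\mathbf U)}{N\,\mathbb P(T_i,T_k|G^k)}\le\frac{P(T_i,T_k|\mathbf U)}{N\delta\,\mathbb Q(T_i,T_k)}.\tag{11}$$
Apply (10) with $\lambda_2$ for general $i$, and with $\lambda_1$ for $i=0$. For large $n$, w.h.p.,
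$$\mathbb P(L|T_i,T_k,G^k)\le2^{-n(R-\Gamma(2S)-2\gamma)}\le2^{-2n\gamma},\tag{12}$$
$$\mathbb P(L|T_k,G^k)\le2^{-n(R-\Gamma(S)-2\gamma)}.\tag{13}$$

*Step 4: The next segment looks independent.* Suppose $k<r$. For $j\in[k]$, let $B=(\Theta_{j,k},G^k)$. If $k=0$, let $B$ be constant. By (12) with $i=j-1$, by (2), and by the choice of $r$, w.h.p.
$$\mathbb P(L|B)\le\delta^{-1}(|\mathcal U||\mathcal Z|)^\ell\,2^{-2n\gamma}\le n^{-6}|\mathcal U|^{-\ell}.$$
The seed $G_{k+1}$ is independent of $(L,B)$. By Lemma 3 and $\mathsf A_k$, the law of $(\Theta_{j,k},\mathbf U_{k+1})$ under $\mathbb P$ is within $O(\delta)$ of $\mathbb Q_{\Theta_{j,k}}\times P_U^\ell$. In particular, the laws of $(T_k,\mathbf U_{k+1})$ under $\mathbb P$ and $\mathbb Q$ are within $O(\delta)$ of each other.

The variable $\Theta_{j,k+1}$ is obtained from $(\Theta_{j,k},\mathbf U_{k+1})$ by the same channel and state updates under both laws. The same is true of $\Theta_{k+1,k+1}$ and $(T_k,\mathbf U_{k+1})$. This proves $\mathsf A_{k+1}$.

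Finally, $\mathsf A_r$ gives the total variation claim, and (13) with $k=r$ gives (4).

**The case $R>S$.** Take $r=1$ and $\gamma=\epsilon/3$. For an observer $f$, let
$$\beta_f(\mathbf u)=\Pr\Big[\log\frac{P(T|\mathbf u)}{\mathbb Q(T)}>n(\Gamma(S)+2\gamma)\,\Big|\,\mathbf U=\mathbf u\Big].$$
Under $\mathbb Q$, we have $\imath(Z^n;T)=-\log\mathbb Q(T)\le nS+\log\frac1\delta$ w.h.p. Lemma 2 with $\lambda_1$ then gives $\mathbb E_{\mathbb Q}\beta_f(\mathbf U)=O(\delta)$.

For a set $\mathcal T$ of states, consider also the function $\mathbf u\mapsto P(T\in\mathcal T|\mathbf u)$. All these functions take values in $[0,1]$. With $w=2^{nS}$, there are at most $w^{nw|\mathcal Z|}$ observers and $2^w$ sets of states. The logarithm of the number of functions is therefore $O(n^22^{nS})$.

For each seed, the $N$ codewords are i.i.d. By Hoeffding's inequality, the average of a given function over these codewords differs from its $\mathbb Q$-mean by more than $\delta$ with probability at most $2e^{-2\delta^2N}$. Since $R>S$, a union bound shows that, with probability tending to one, no such deviation occurs for any function or seed.

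This gives the total variation claim and $\mathbb E_{\mathbb P}\beta_f(\mathbf U)=O(\delta)$. Inequality (11) with $i=0$ and $k=1$ then gives (4). ∎

### C. Proof of Theorem 1

Discard the values of $U$ that have probability zero. By (5) and continuity, we can choose $S'>S$ and $R<I(U;Y)$, as close to these values as desired, with $R>\min\{S',\Gamma(2S')\}$. Fix $\epsilon>0$ with $2\epsilon<R-\Gamma(S')$, and take $r$ from Lemma 1 with $S'$ in place of $S$. For total blocklength $n'$, let $n$ be the largest multiple of $r$ not exceeding $n'-\sqrt{n'}$.

**Codebook.** Draw the codebook of Section III. Let $|\mathcal M|=2^{n(R-\Gamma(S')-2\epsilon)}$, and draw a table $e:[D]\times[N]\to\mathcal M$ with independent uniform entries.

**Auxiliary experiment.** Let $L$, $G$ and a further seed $G_0\in[D]$ be uniform and independent, and set $M=e(G_0,L)$. The transmitter passes $\mathbf U$ through $P_{X|U}^n$ and sends the result. It uses the remaining $\Theta(\sqrt n)$ symbols to send the $O(\log n)$ bits of $(G_0,G)$ with an ordinary channel code.

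**Error probability analysis.** The decoder first recovers the seeds. Given $G$, the codebook is an i.i.d. code of rate $R<I(U;Y)$. The decoder therefore recovers $L$, and hence $M$, with vanishing expected error probability. Fix tables that have vanishing error probability and satisfy Lemmas 1 and 3.

**Security analysis.** During the first $n$ symbols, a deterministic eavesdropper is simulated by a one-pass observer that stores the latest link message and the current incomplete piece. For large $n$, its width is at most $2^{nS'}$. Let $T$ be its state at time $n$. The later channel inputs depend only on the seeds. Hence $M-(T,G,G_0)-J$ is a Markov chain.

Apply Lemma 3 with $B=(T,G)$ and $G'=G_0$, and use (4). The law of $(M,T,G,G_0)$ is within $O(\delta)$ of one in which $M$ is uniform and independent of the other three variables.

**Encoder.** Given the message $m$, the encoder draws $(G_0,L)$ from their conditional law given $e(G_0,L)=m$, or arbitrarily if that event is empty. It then proceeds as above. This changes only the marginal of $M$, and so changes the joint law by $O(\delta)$. The error probability still vanishes. By continuity of conditional entropy,
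$$I(M;J)\le I(M;T,G,G_0)=O\Big(\delta\log\frac{|\mathcal M|}\delta\Big)\to0$$
uniformly over eavesdroppers. Since $n/n'\to1$, letting $\epsilon\to0$, $S'\to S$ and $R\to I(U;Y)$ completes the proof. ∎

### D. Proof of Theorem 2

We first show how the chain simulates a test channel.

**Lemma 4.** Let $P_{V|Z}$ have density $\rho(v|z)$ with respect to a probability measure $Q$, and let $\epsilon>0$. There are an eavesdropper and a sequence $V^n$, with conditional law $P_{V|Z}^n$ given $Z^n$, such that the following holds. For every channel input, $V^n$ is recovered from $(J,\omega)$ except with probability at most
$$\Pr\Big[\sum_i\log\rho(V_i|Z_i)>n(S-\epsilon)\Big]+o(1).$$

*Proof.* We use the Poisson functional representation [23], [24]. For a channel with density $\rho$ with respect to $Q$, it provides randomness independent of the input that contains a list $\bar V_1,\bar V_2,\dots$. It also provides an index $K$, computed from the input and this randomness. The entry $V=\bar V_K$ has the channel's output law, and $\mathbb E[K|Z,V]\le1+\rho(V|Z)$.

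Apply this independently to each piece, obtaining indices $K_t$ and product densities $\rho_t$. By Markov's inequality, each of $K_t\le n(1+\rho_t)$ and $\rho_t\ge1/n$ fails with probability at most $1/n$. There are $O(\sqrt n)$ pieces. So, with probability $1-o(1)$, we have $\log K_t\le\log\rho_t+3\log n$ for all $t$.

Each receiver appends a self-delimiting description of $K_t$ to the link message if it fits. When also $\sum_t\log\rho_t\le n(S-\epsilon)$, the total length is at most $n(S-\epsilon)+O(\sqrt n\log n)$, so all the descriptions fit. ∎

Now let $R_s$ be achievable. Along a subsequence, the law of the empirical PMF of $X^n$ converges weakly. Let $P$ be a point in the support of the limit. For each $\eta>0$, the event $\mathcal E$ that this empirical PMF is at distance less than $\eta$ from $P$ has probability at least some $c>0$ for large $n$.

Take a test channel that is admissible for $\tilde\Gamma_P(S)$, and erase its output with a small probability. Then $I(V;Z)<S$, and $Y$ is still less noisy than $V$. Choose a PMF $Q$ of full support close to $P_V$, and then choose $\eta$ and $\epsilon$ small. By the law of large numbers, the probability in Lemma 4 vanishes uniformly over inputs in $\mathcal E$.

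Revealing whether recovery failed costs at most one bit. On failure, at most $nR_s$ bits of $M$ are at stake. Hence
$$I(M;V^n|\mathcal E)\le I(M;J|\omega,\mathcal E)+1+o(n)\le\frac{I(M;J|\omega)+1}c+o(n)=o(n).\tag{14}$$

Given $\mathcal E$, the channels remain memoryless, the error probability still vanishes, and $M$ has entropy at least $nR_s+\log c$. Let $\varphi(p)=I(X;Y)-I(X;V)$ under the input PMF $p$. This function is concave and nonnegative. Put $A_i=(Y^{i-1},V_{i+1}^n)$. With all quantities conditioned on $\mathcal E$,
$$\begin{aligned}nR_s-o(n)&\overset{(a)}\le I(M;Y^n)-I(M;V^n)\\&\overset{(b)}=\sum_i\big[I(M;Y_i|A_i)-I(M;V_i|A_i)\big]\\&\overset{(c)}=\sum_i\mathbb E\big[\varphi(P_{X_i|A_i})-\varphi(P_{X_i|M,A_i})\big]\overset{(d)}\le n\varphi(\bar P),\end{aligned}$$
where $\bar P$ is the average input PMF, and:

(a) is Fano's inequality together with (14);

(b) is the Csiszár sum identity;

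(c) holds because the channels are memoryless;

(d) uses the nonnegativity and concavity of $\varphi$.

The PMF $\bar P$ is within $\eta$ of $P$. Let $\eta$ and then the erasure probability tend to zero, and optimize over the test channel. This gives $R_s\le I(X;Y)-\tilde\Gamma_P(S)$. ∎

### E. Proof of Theorem 3

*Case 1.* A maximizer in (6) satisfies $I(X;Y)\ge C_Y-S>S$. Theorem 1 therefore gives achievability. For the converse, it suffices to show that $\tilde\Gamma_P(S)=\Gamma_P(S)$ for every $P$.

Suppose that $I(V;Z)\le S$ under $P$, and write $\nu_v=P_{Z|V=v}$. Let $W_Y$, $W_Z$ and $W_V$ be the channel matrices from $X$. At an interior PMF $p$, and in a direction $d$ with $\sum_xd(x)=0$, the second derivative of $I(X;Y)-I(X;V)$ is a positive multiple of
$$\sum_v\frac{(dW_V)(v)^2}{(pW_V)(v)}-\sum_y\frac{(dW_Y)(y)^2}{(pW_Y)(y)}.$$
The second sum is at least $\sigma^2\|d\|_2^2$. For the first, note that $(pW_V)(v)\ge\kappa P_V(v)$ and
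$$|(dW_V)(v)|=P_V(v)\Big|\sum_z(dW_Z)(z)\frac{\nu_v(z)-P_Z(z)}{P_Z(z)}\Big|\le\frac{P_V(v)}\kappa\|d\|_1\|\nu_v-P_Z\|_1.$$
By Pinsker's inequality, the first sum is at most $2S\kappa^{-3}|\mathcal X|\,\|d\|_2^2\le\sigma^2\|d\|_2^2$. So $I(X;Y)-I(X;V)$ is concave, and $Y$ is less noisy than $V$.

*Case 2.* Here $Y$ is less noisy than every $V$ obtained from $Z$, so $\tilde\Gamma_P=\Gamma_P$. The function $I(X;Y)-I(X;Z)$ is concave, nonnegative and not identically zero. It is therefore positive at every interior $P$. For such $P$, we have $\Gamma_P(2S)\le I(X;Z)<I(X;Y)$, and Theorem 1 applies. Continuity in $P$ gives (6). ∎

### F. Proof of Theorem 5

**Converse.** Let $V=Z+N'$, where $N'$ is Gaussian with a variance $\mathrm N'$ that satisfies
$$\tfrac12\log\Big(1+\frac{\mathrm P+\mathrm N_Z}{\mathrm N'}\Big)<S,\qquad\mathrm N_Z+\mathrm N'\ge\mathrm N_Y.$$
Take $Q=\mathcal N(0,\mathrm P+\mathrm N_Z+\mathrm N')$ in Lemma 4. For every admissible input, the sum in that lemma has mean at most $\frac n2\log(1+(\mathrm P+\mathrm N_Z)/\mathrm N')$ and variance $O(n)$. The derivation of (14), without conditioning, gives $I(M;V^n)=o(n)$.

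The code is thus weakly secure on the degraded Gaussian wiretap channel with outputs $Y$ and $V$. By [25],
$$R_s\le C_Y-\tfrac12\log\Big(1+\frac{\mathrm P}{\mathrm N_Z+\mathrm N'}\Big).$$
Minimizing over $\mathrm N'$ gives $[C_Y-\Gamma_{\mathsf G}(S)]^+$.

**Achievability.** The stated ranges consist of the $S$ for which the upper bound is zero and the $S$ for which $\min\{S,\Gamma_{\mathsf G}(2S)\}<C_Y$. Assume the latter.

Let $X\sim\mathcal N(0,\mathrm P')$ with $\mathrm P'<\mathrm P$, and let $U$ be a finite quantization of $X$. We can make $I(U;Y)$ as close to $C_Y$ as desired. Write $X$ as a multiple of $Z$ plus independent Gaussian noise. For $X-Z-V$ with $I(V;Z)\le s$, the conditional entropy power inequality gives $I(X;V)\le\Gamma_{\mathsf G}(s)$. Since $U$ is a function of $X$, the bottleneck function of $(U,Z)$ is at most $\Gamma_{\mathsf G}$.

Next we replace $Z$ by a stronger output with a finite alphabet, using the channel upgrading idea of [26]. Triangulate the simplex of PMFs on $\mathcal U$ into cells of diameter at most $\eta$, with vertices $\pi_a$. Write $P_{U|Z=z}=\sum_aw_a(z)\pi_a$, where the $w_a(z)$ are barycentric weights in a cell that contains this PMF. Give $(U,\tilde Z,Z)$ the joint law $\pi_a(u)\,w_a(z)\,P_Z(dz)$, with $a$ the value of $\tilde Z$.

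This preserves the law of $(U,Z)$, and $U-\tilde Z-Z$ is a Markov chain. Every eavesdropper on $Z^n$ is therefore a randomized eavesdropper on $\tilde Z^n$.

Given a test channel from $\tilde Z$ to $V$, define $V'$ by drawing $a$ from $w_a(Z)$ and applying that test channel to $a$. Then $V'$ has the same law as $V$, and $I(V';Z)\le I(V;\tilde Z)$. Moreover, $P_{U|V'=v}$ is within $\eta$ of $P_{U|V=v}$ for every $v$. So the bottleneck function of $(U,\tilde Z)$ is at most $\Gamma_{\mathsf G}$ plus a term that vanishes with $\eta$.

The proof of Theorem 1 needs only $U$ and the eavesdropper's output to be finite, so it now applies. Averaged over codebooks, the first $n$ inputs exceed the energy $n\mathrm P$ with exponentially small probability. Choose the codebook so that this probability is at most $\delta$, and send zeros when it happens. This changes the joint law by at most $\delta$. The seeds are sent with power at most $\mathrm P$. ∎

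## VII. Summary and Concluding Remarks

We considered strong secrecy, without a key, against a chain of cooperating receivers that is equivalent to a one-pass eavesdropper with limited memory. A resolvability lemma showed that such an eavesdropper learns no more about a suitable random codeword than it could learn about an i.i.d. input. This gave exact secrecy-capacities for channels on which the eavesdropper is stronger and the Csiszár–Körner capacity is zero.

One gap remains. The proof of Lemma 1 follows two states of the observer at once, which is the only reason that $\Gamma(2S)$ appears in (5). We do not know whether $R>\Gamma(S)$ suffices. If it does, the excluded intervals in Corollary 4 and Theorem 5 disappear. For these channels, the results as they stand determine the largest tolerable memory to within a factor of two.

## Appendix A: Proof of Lemma 2

We may assume that $P_U$ and $P_Z$ have full support. Suppose that the event in the lemma has probability $2^{-d}>0$, and let $\tilde P$ be the law conditioned on it. Then $D(\tilde P\|P)=d$. By the chain rule, every marginal or conditional divergence between $\tilde P$ and $P$ lies in $[0,d]$.

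Below, expectations are under $\tilde P$, and $V_i=(\mathsf T,U^{i-1},Z^{i-1})$. Nonnegativity and convexity of divergence give
$$\mathbb E\,\imath(U^\ell;\mathsf T)\le\mathbb E\log\frac{\tilde P(U^\ell|\mathsf T)}{P(U^\ell)}\le\sum_i\mathbb E\log\frac{\tilde P(U_i|V_i)}{P(U_i)}.$$
The Markov chain under $P$ gives $\imath(Z^\ell;\mathsf T)=\imath(U^\ell,Z^\ell;\mathsf T)$. Therefore
$$\mathbb E\,\imath(Z^\ell;\mathsf T)\ge\mathbb E\log\frac{\tilde P(U^\ell,Z^\ell|\mathsf T)}{P(U^\ell,Z^\ell)}-d\ge\sum_i\mathbb E\log\frac{\tilde P(Z_i|V_i)}{P(Z_i)}-d.$$
We also have $\sum_iD(\tilde P_{Z_i}\|P_Z)\le d$ and
$$\sum_i\mathbb E\log\frac{\tilde P(U_i|Z_i,V_i)}{P(U_i|Z_i)}\le\mathbb E\log\frac{\tilde P(U^\ell|Z^\ell,\mathsf T)}{P(U^\ell|Z^\ell)}\le d.$$

Let $I$ be uniform on $[\ell]$, and put $(U,Z,V)=(U_I,Z_I,(I,V_I))$. The defining inequality of the event and the first two bounds give
$$F(\lambda)+\gamma-\frac d\ell\le\mathbb E\Big[D(\tilde P_{U|V}\|P_U)-\lambda D(\tilde P_{Z|V}\|P_Z)\Big].\tag{15}$$
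By the last two bounds and Pinsker's inequality, $\tilde P_Z$ is within $O(\sqrt{d/\ell})$ of $P_Z$. On average, $\tilde P_{U|V}$ is within the same distance of $\tilde P_{Z|V}P_{U|Z}$.

Let $\Psi$ be the upper concave envelope of the continuous function
$$\nu\mapsto D(\nu P_{U|Z}\|P_U)-\lambda D(\nu\|P_Z)$$
on the PMFs on $\mathcal Z$. Then $\Psi(P_Z)=F(\lambda)$, and $\Psi$ is continuous at the interior point $P_Z$. By uniform continuity of $D(\cdot\|P_U)$, the right side of (15) is at most $F(\lambda)$ plus a term that depends only on $d/\ell$ and vanishes with it. Hence $d/\ell$ is at least a positive constant $c$ that depends only on $P_{U,Z}$, $\lambda$ and $\gamma$. ∎

## Appendix B: Proof of Lemma 3

Let $k=n^4|\mathcal A|$. Fix a set of $k$ indices in $[N]$ and a subset of $[D]\times\mathcal A$. Consider the fraction of the $Dk$ pairs $(g,l)$, with $l$ in the first set, for which $(g,e(g,l))$ lies in the second. By Hoeffding's inequality, it exceeds its mean by more than $\delta$ with probability at most $e^{-2\delta^2Dk}$.

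There are at most $N^k2^{D|\mathcal A|}$ choices of the two sets, and $\delta^2Dk=n^2k=D|\mathcal A|$. So, with probability tending to one, no such deviation occurs. Then $(e(G',L),G')$ is within $\delta$ of $P\times P_{G'}$ whenever $L$ is uniform on $k$ points. The same holds whenever all probabilities of $L$ are at most $1/k$, since such a law is a mixture of uniform laws on $k$ points.

Now condition on $B=b$. Let $p_b$ be the total probability of the indices with $P(l|b)>\delta/k=n^{-6}|\mathcal A|^{-1}$. If $p_b\le1-\delta$, removing these indices and normalizing leaves a law bounded by $1/k$. The conditional distance is then at most $\delta+p_b$. If $p_b>1-\delta$, this bound is trivial. Averaging over $b$ completes the proof. ∎
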